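# A SHORT PROOF OF THE ADMISSIBILITY THEOREMS FOR HYPERPRIORS IN NORMAL HIERARCHICAL MODELS

Claude

*Autonomous unpublished manuscript*

Berger, Strawderman and Tang classified a family of hyperpriors for the exchangeable multivariate normal model according to posterior propriety and admissibility of the posterior mean. Their argument combines Brown's theory of admissibility with a uniform bound on the amount of shrinkage and with estimates of spherical averages of the marginal density.

We give a self-contained proof that uses none of these. Admissibility follows from the fact that any prior giving mass $O(r^2)$ to the ball of radius $r$ has an admissible posterior mean. Inadmissibility is shown by writing down a better estimator. The same calculations give the propriety theorems, one of which needs a correction.

## 1. Introduction.

1.1. *The model and the questions.* For $i=1,\dots,m$, independently, let

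$$X_i\sim N_k(\theta_i,I),\qquad \theta_i\sim N_k(\beta,V),\tag{1}$$

where $k\ge2$. Stack the blocks into vectors $X$ and $\theta$ of dimension $p=mk$. A hyperprior $\pi(\beta)\pi(V)$ induces a prior measure $\Pi$ on $\theta$, usually of infinite mass. With $\phi$ the standard normal density on $\mathbb R^p$, the marginal density and the posterior mean are

$$m_\pi(x)=\int\phi(x-\theta)\,\Pi(d\theta),\qquad \delta^\pi(x)=\frac1{m_\pi(x)}\int\theta\,\phi(x-\theta)\,\Pi(d\theta).$$

The first question is whether the posterior is proper, that is, whether $m_\pi$ is finite. The second and main question is whether $\delta^\pi$ is admissible for the risk

$$R(\theta,\delta)=E_\theta\|\delta(X)-\theta\|_Q^2,\qquad \|z\|_Q^2=z^tQz,\tag{2}$$

where $Q$ is any fixed positive-definite matrix.

1.2. *The class of hyperpriors.* The class is that of Berger, Strawderman and Tang [3]. Write $V=H^tDH$, with $H$ orthogonal and $D=\operatorname{diag}(d_1,\dots,d_k)$, $d_1>\dots>d_k>0$.

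NOTATIONAL CONVENTION. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$, and $a^+=\max(a,0)$.

CONDITION 1. For some $0\le l\le1$, the density of $(H,D)$ with respect to Haar measure times Lebesgue measure satisfies

$$\pi(H,D)\asymp\prod_{i<j}(d_i-d_j)^l\prod_{j=1}^k w(d_j),\qquad w(t)=t^{-a_1}(1+t)^{a_1-a_2}.$$

This is Condition 1 of [3] in its eigenvalue form, called 1′ there. It is assumed throughout. There are three choices for $\pi(\beta)$.

*Case* 1. $\pi(\beta)=1$.

*Case* 2. $\beta\sim N_k(\beta^0,A)$, with $A$ positive definite.

*Case* 3. $\beta\mid\lambda\sim N_k(\beta^0,\lambda A)$, where $\lambda$ has a density $\pi(\lambda)$ obeying the next condition.

CONDITION 2. The function $\pi(\lambda)$ is integrable on $(0,T)$ for every finite $T$, and $\pi(\lambda)\sim C\lambda^{-b}$ as $\lambda\to\infty$, where $b\ge0$.

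After a translation we may take $\beta^0=0$. To treat Cases 2 and 3 together, let $\nu(d\lambda)$ be the unit mass at $1$ in Case 2 and $\pi(\lambda)\,d\lambda$ in Case 3.

1.3. *Earlier work.* The case $k=1$ is due to Berger and Strawderman [2]. The treatment of $k\ge2$ in [3] rests on two integral tests of Brown [6], which involve the averages of $m_\pi$ and $1/m_\pi$ over spheres. The test for admissibility also requires $\delta^\pi(x)-x$ to be bounded. Checking this takes up Section 3.3 of [3], and is reported as the obstacle in a related matrix problem in [12]. Roshka [13] compares Brown's tests with the volume growth tests of potential theory, and keeps the boundedness hypothesis when deducing admissibility.

Direct proofs of admissibility start from Blyth's method [5]. Brown and Hwang [7] require both a growth condition and a flatness condition on the gradient of the prior. Maruyama and Strawderman [11] treat scale mixtures of spherical normals, which the priors above are not. We borrow the squared logarithmic cutoff from [7]. Inequality (10) below, which bounds the excess Bayes risk by means of two independent posterior draws, is Eaton's idea [9, 10]. The step we add is to keep only the draw that is farther from $x$. This removes every regularity assumption on the prior. We have not seen the resulting Lemma 3.1 stated elsewhere.

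For inadmissibility we use Stein's integration by parts [14]. Perturbing $\delta^\pi$ by a vector field divided by $m_\pi$ is the method of DasGupta and Strawderman [8] for spherical priors; see also [11], Section 2. The factor $Q^{-1}$ in the perturbation is familiar from Berger [1]. Everything we use from these sources is proved below.

1.4. *Summary.* The main result of [3] is the admissibility classification in its Theorems 3.12–3.14. It is contained in Theorems 3.4–3.6 below. Propriety and admissibility are both read off from the single function

$$M(s)=\int e^{-\|\theta\|^2/(2s)}\,\Pi(d\theta),\tag{3}$$

which for a normal mixture is an integral of determinants. The posterior is proper exactly when $M$ is finite, and $\delta^\pi$ is admissible when $M(s)=O(s)$. Inadmissibility needs only a crude lower bound on $m_\pi$.

Two statements of [3] cannot hold as printed. Its Theorem 2.8, on propriety in Case 3, lacks a term; Section 2.2 gives the correct condition and a counterexample. Its Theorem 3.13 formally includes the point $(m,k,a_2)=(1,2,\frac12)$, where the posterior is improper and there is no posterior mean. With these two exceptions, all the propriety, admissibility and inadmissibility theorems of [3] are proved under their original hypotheses.

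## 2. Propriety of the posterior.

2.1. *The marginal density and the function $M$.* Take an orthogonal $m\times m$ matrix $(o_{ij})$ with last row $m^{-1/2}(1,\dots,1)$, and put $y_i=\sum_jo_{ij}x_j$ and $\eta_i=\sum_jo_{ij}\theta_j$. This change of coordinates preserves norms.

Given $(\beta,V)$, the $\eta_i$ are independent, with $\eta_i\sim N_k(0,V)$ for $i<m$ and $\eta_m\sim N_k(\sqrt m\,\beta,V)$. Integrating out $\beta$ turns the law of $\eta_m$ into $N_k(0,V+m\lambda A)$ in Cases 2 and 3, and into a fixed multiple of Lebesgue measure in Case 1. Hence, with $\phi_\Sigma$ the $N_k(0,\Sigma)$ density,

$$m_\pi(x)\propto\iint\phi_{I+V+m\lambda A}(y_m)\prod_{i<m}\phi_{I+V}(y_i)\;\pi(dV)\,\nu(d\lambda),\tag{4}$$

where the first factor and the integral over $\lambda$ are absent in Case 1.

LEMMA 2.1. *Uniformly in $s>0$, we have in Case 1*

$$M(s)\asymp s^{k/2}\int\prod_{j=1}^k\Big(1+\frac{d_j}s\Big)^{-(m-1)/2}\pi(dV),\tag{5}$$

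*and in Cases 2 and 3*

$$M(s)\asymp\iint\prod_{j=1}^k\Big(1+\frac{d_j}s\Big)^{-(m-1)/2}\Big(1+\frac{d_j+\lambda}s\Big)^{-1/2}\pi(dV)\,\nu(d\lambda).\tag{6}$$

*For each $x$, the posterior is proper if and only if $M(1)<\infty$.*

PROOF. If $Z\sim N_k(0,\Sigma)$, then $Ee^{-\|Z\|^2/(2s)}=|I+\Sigma/s|^{-1/2}$. Apply this to each normal block $\eta_i$. In Case 1 the last block contributes a multiple of $s^{k/2}$, which gives (5). In the other cases, replacing $mA$ by $I$ changes the last determinant by a factor between two positive constants, since $cI\le mA\le CI$. This gives (6).

By (5) and (6), finiteness of $M(s)$ does not depend on $s$. Also $\frac12\|\theta\|^2-\|x\|^2\le\|x-\theta\|^2\le2\|\theta\|^2+2\|x\|^2$. Thus, for fixed $x$, $m_\pi(x)$ lies between positive multiples of $M(\frac12)$ and $M(2)$. □

All the integrals that arise are bounded by one estimate. For $s\ge1$, let $\psi_\gamma(s)$ equal $s^\gamma$, $1+\log s$ or $1$, according as $\gamma>0$, $\gamma=0$ or $\gamma<0$.

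LEMMA 2.2. *Let $u\ge0$ be integrable on $(0,T)$ for every finite $T$, with $u(t)=O(t^{\gamma-1})$ as $t\to\infty$. If $q\ge0$ and $q>\gamma$, then*

$$\int_0^\infty u(t)(1+t/s)^{-q}\,dt\le C\psi_\gamma(s),\qquad s\ge1.$$

PROOF. Fix a large $T$ and split the range at $T$ and $Ts$. The integral is at most

$$C+C\int_T^{Ts}t^{\gamma-1}dt+Cs^q\int_{Ts}^\infty t^{\gamma-q-1}dt,$$

and the last term is a multiple of $s^\gamma$. □

2.2. *Conditions for propriety.* Define $\gamma_1\ge\dots\ge\gamma_k$ by

$$\gamma_j=\frac{3-m}2+(k-j)l-a_2 .$$

THEOREM 2.3. *The posterior is proper if and only if $a_1<1$ and*

(a) *in Case 1, $a_2>\frac{3-m}2+(k-1)l$, that is, $\gamma_1<0$;*

(b) *in Case 2, $a_2>1-\frac m2+(k-1)l$, that is, $\gamma_1<\frac12$;*

(c) *in Case 3, $\gamma_1<\frac12$ and $b>1-\frac k2+\sum_j\gamma_j^+$.*

PROOF. By Lemma 2.1 we must decide when

$$\prod_{i<j}(d_i-d_j)^l\ \prod_{j=1}^kw(d_j)(1+d_j)^{-(m-1)/2}(1+\lambda+d_j)^{-1/2}\tag{7}$$

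is integrable over $d_1>\dots>d_k>0$ and against $\nu$. The factors containing $\lambda$ are absent in Case 1.

For sufficiency, bound the first product by $\prod_j(1+d_j)^{(k-j)l}$ and drop the ordering. The integral over $D$ then factors, and Lemma 2.2 applies to the $j$th factor with $\gamma=\gamma_j$. In Case 1 take $q=0$. In Cases 2 and 3 take $q=\frac12$ and $s=1+\lambda$, which gives the bound $C(1+\lambda)^{-k/2}\prod_j\psi_{\gamma_j}(1+\lambda)$. This is $\nu$-integrable under the stated conditions.

For necessity, first hold all variables but one fixed. As $d_k\to0$, (7) has exact order $d_k^{-a_1}$. As $d_1\to\infty$, it has exact order $d_1^{\gamma_1-1}$ in Case 1 and $d_1^{\gamma_1-3/2}$ otherwise. This gives the conditions on $a_1$ and $\gamma_1$.

Finally, in Case 3 let $\lambda\ge1$, and put $s_j=\lambda$ if $\gamma_j>0$ and $s_j=1$ otherwise. On the box $4^{k-j}s_j\le d_j\le2\cdot4^{k-j}s_j$ we have $d_j\ge2d_{j+1}$, so (7) has exact order $\lambda^{-k/2}\prod_js_j^{\gamma_j-1}$. Its integral over the box therefore has exact order $\lambda^{-k/2+\sum_j\gamma_j^+}$. Integrability of this against $\pi(\lambda)$ forces the condition on $b$. □

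Parts (a) and (b) are Theorems 2.6 and 2.7 of [3]. Theorem 2.8 there is (c) without the sum. The two versions agree when $b\ge1$ or $\gamma_1\le0$, but not in general. For example, $m=k=2$, $l=a_1=0$, $a_2=\frac1{10}$ and $b=\frac12$ meet the conditions in [3], yet the boxes above contribute a multiple of $\int^\infty\lambda^{-7/10}d\lambda=\infty$.

## 3. Admissibility and inadmissibility of the posterior mean.

3.1. *Two general criteria.* In this subsection $\Pi$ is any nonzero measure on $\mathbb R^p$ whose marginal $m_\pi$ is finite everywhere. Since $m_\pi/\phi$ is then an everywhere finite Laplace transform, all posterior moments exist, $m_\pi$ is smooth and positive, and

$$\nabla\log m_\pi(x)=\delta^\pi(x)-x.\tag{8}$$

LEMMA 3.1. *If $\Pi(\|\theta\|\le r)\le Cr^2$ for all $r\ge1$, then $\delta^\pi$ is admissible. In particular, $\delta^\pi$ is admissible if $M(s)\le Cs$ for all $s\ge1$.*

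PROOF. The second assertion follows from the first, because $\Pi(\|\theta\|\le r)\le e^{1/2}M(r^2)$. For the first, put

$$\rho(\theta)=1+\|\theta\|,\qquad h_n(\theta)=\Big(1-\frac{\log\rho(\theta)}n\Big)^+.$$

The measure $h_n^2\Pi$ is finite, has bounded support, and is nonzero for large $n$. Let $m_n$ and $\delta_n$ be its marginal density and posterior mean. We claim that

$$\Delta_n=\int\|\delta_n-\delta^\pi\|^2\,m_n\,dx\le C/n.\tag{9}$$

Let $E_x$ denote expectation over two independent draws $\theta,\theta'$ from the posterior of $\Pi$ given $x$. Write $h=h_n(\theta)$, $h'=h_n(\theta')$ and $t=\|\theta-\theta'\|$. Then $m_n=m_\pi E_xh^2$, and

$$\delta_n-\delta^\pi=\frac{E_x[\theta h^2]-E_x\theta\,E_xh^2}{E_xh^2}=\frac{E_x[(\theta-\theta')(h-h')(h+h')]}{2E_xh^2}.$$

Since $E_x(h+h')^2\le4E_xh^2$, the Cauchy–Schwarz inequality gives

$$\Delta_n\le\int E_x\big[t^2(h-h')^2\big]\,m_\pi(x)\,dx.\tag{10}$$

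The function $u\mapsto(1-n^{-1}\log u)^+$ has slope $-1/(nu)$ on $[1,e^n)$ and slope $0$ beyond $e^n$. Its squared slope is thus at most $3n^{-2}u^{-2-1/n}$. Moreover $|\rho(\theta)-\rho(\theta')|\le t$, so every $u$ between $\rho(\theta)$ and $\rho(\theta')$ satisfies $\rho(\theta)\le u+t\le u(1+t)$. It follows that

$$t^2(h-h')^2\le\frac{3t^4}{n^2}\Big(\frac{1+t}{\rho(\theta)}\Big)^{2+1/n}\le\frac3{n^2}(1+t)^7\rho(\theta)^{-2-1/n}.\tag{11}$$

Now $t^2(h-h')^2$ is symmetric in $\theta$ and $\theta'$. At the cost of a factor $2$, we may therefore restrict the expectation in (10) to the event $\|\theta'-x\|\le\|\theta-x\|$. On this event $t\le2\|\theta-x\|$, and (11) yields a bound that does not involve $\theta'$. Hence

$$\Delta_n\le\frac6{n^2}\iint(1+2\|x-\theta\|)^7\phi(x-\theta)\,\rho(\theta)^{-2-1/n}\,dx\,\Pi(d\theta)=\frac C{n^2}\int\rho^{-2-1/n}\,d\Pi .$$

By Tonelli's theorem and the growth hypothesis,

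$$\int\rho^{-2-1/n}\,d\Pi=\Big(2+\frac1n\Big)\int_1^\infty\Pi(\rho\le r)\,r^{-3-1/n}\,dr\le C\int_1^\infty r^{-1-1/n}\,dr=Cn .$$

This proves (9).

Blyth's argument finishes the proof. For every estimator $\delta$,

$$\int R(\theta,\delta)\,h_n^2\,d\Pi=\int R(\theta,\delta_n)\,h_n^2\,d\Pi+\int\|\delta-\delta_n\|_Q^2\,m_n\,dx .$$

The first term on the right is finite, since $h_n^2\Pi$ is finite with bounded support. So if $R(\theta,\delta)\le R(\theta,\delta^\pi)$ for all $\theta$, then $\int\|\delta-\delta_n\|^2m_n\,dx\le C\Delta_n$. By the triangle inequality, $\int\|\delta-\delta^\pi\|^2m_n\,dx\le C\Delta_n\to0$. As $m_n\uparrow m_\pi>0$, we conclude that $\delta=\delta^\pi$ almost everywhere, and the two risk functions coincide. □

LEMMA 3.2. *If $m_\pi(x)\ge c(1+\|x\|^2)^{\kappa-p/2}$ for all $x$ and some $\kappa>1$, then $\delta^\pi$ is inadmissible.*

PROOF. Put $s=1+\|x\|^2$, $F(x)=s^{\kappa-1-p/2}x$ and

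$$\delta^*=\delta^\pi-\varepsilon\,Q^{-1}F/m_\pi .$$

Differentiation gives

$$\operatorname{div}F=s^{\kappa-1-p/2}\Big[\frac1s\,p+\Big(1-\frac1s\Big)(2\kappa-2)\Big]\asymp s^{\kappa-1-p/2},$$

while the hypothesis gives $\|F\|^2/m_\pi\le Cs^{\kappa-1-p/2}$. Therefore

$$\operatorname{div}F>0,\qquad \frac{\|F\|^2}{m_\pi}\le C\operatorname{div}F,\qquad \frac F{m_\pi}\ \text{ and }\ \frac{\operatorname{div}F}{m_\pi}\ \text{ are bounded}.\tag{12}$$

Fix $\theta$ with $R(\theta,\delta^\pi)<\infty$. By (8), the gradient in $x$ of $\phi(x-\theta)/m_\pi(x)$ is this same ratio times $\theta-\delta^\pi(x)$. Integration by parts yields

$$E_\theta\Big[\frac{(\delta^\pi-\theta)^tF}{m_\pi}\Big]=E_\theta\Big[\frac{\operatorname{div}F}{m_\pi}\Big].$$

By (12), both integrals converge absolutely and the boundary terms on large spheres tend to zero. Expanding the loss, we get

$$R(\theta,\delta^*)-R(\theta,\delta^\pi)=E_\theta\Big[\frac{\varepsilon^2F^tQ^{-1}F}{m_\pi^2}-\frac{2\varepsilon\operatorname{div}F}{m_\pi}\Big]\le\varepsilon(C\varepsilon-2)\,E_\theta\Big[\frac{\operatorname{div}F}{m_\pi}\Big],$$

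with $C$ independent of $\theta$. For $0<\varepsilon<2/C$, then, $\delta^*$ is strictly better than $\delta^\pi$ wherever the latter has finite risk, and is trivially no worse elsewhere. If $\delta^\pi$ has infinite risk everywhere, it is dominated by $X$. □

3.2. *Bounds for the hierarchical priors.* From now on $l=0$ and $a_1<1$, as in the admissibility theorems of [3]. Dropping the ordering of the $d_j$ and applying Lemma 2.2 to $w$ gives, for $q\ge0$, $q>1-a_2$ and $s\ge1$,

$$\int\prod_{j=1}^k(1+d_j/s)^{-q}\,\pi(dV)\le C\,\psi_{1-a_2}(s)^k.\tag{13}$$

This will verify the hypothesis of Lemma 3.1. The next bound serves for Lemma 3.2.

LEMMA 3.3. *We have $m_\pi(x)\ge c(1+\|x\|^2)^{\kappa-p/2}$, where*

$$\kappa=k(1-a_2)+\begin{cases}k/2,&\text{in Case 1},\\0,&\text{in Case 2},\\(1-b)^+,&\text{in Case 3}.\end{cases}$$

PROOF. Let $s=1+\|x\|^2$. In (4), keep only those $V$ whose eigenvalues all lie in $(s,2s)$, and only $\lambda\le Ts$, where $T$ is a large constant. Each normal density in (4) is then at least $cs^{-k/2}$, because $\|y_i\|^2\le s$. There are $m-1$ such densities in Case 1 and $m$ otherwise. The set of $V$ that is kept has prior mass at least $cs^{k(1-a_2)}$. The set of $\lambda$ has mass $1$ in Case 2 and at least $cs^{(1-b)^+}$ in Case 3. Multiplying these bounds gives the result. □

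3.3. *The classification.*

3.3.1. *Case 1.*

THEOREM 3.4. *Let $m\ge2$ and $a_2>\frac{3-m}2$, so that the posterior is proper. Then $\delta^\pi$ is admissible if $k=2$ and $a_2>1$, and inadmissible if $a_2<\frac32-\frac1k$.*

PROOF. If $k=2$ and $a_2>1$, then (5) and (13) give $M(s)\le Cs$, and Lemma 3.1 applies. If $a_2<\frac32-\frac1k$, then $\kappa>1$ in Lemma 3.3, and Lemma 3.2 applies. □

3.3.2. *Case 2.*

THEOREM 3.5. *Let $a_2>1-\frac m2$, so that the posterior is proper. Then $\delta^\pi$ is admissible if and only if $a_2\ge1-\frac1k$.*

PROOF. Replacing $\lambda$ by $0$ increases the integrand in (6), and $\nu$ has finite mass. Thus (13), with $q=m/2$, gives $M(s)\le C\psi_{1-a_2}(s)^k$. If $k(1-a_2)\le1$, this is $O(s)$ and Lemma 3.1 applies. Otherwise $\kappa>1$ in Lemma 3.3, and Lemma 3.2 applies. □

The inequality $a_2\ge1-\frac1k$ implies $a_2>1-\frac m2$ except at the one point noted in Section 1.4.

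3.3.3. *Case 3.*

THEOREM 3.6. *Let $m\ge2$, and assume $b>0$ if $k=2$. The posterior is proper and $\delta^\pi$ is admissible under each of the following conditions:*

(i) *$b>1$ and $a_2\ge1-\frac1k$;*

(ii) *$0<b<1$ and $a_2\ge1-\frac bk$;*

(iii) *$b\in\{0,1\}$ and $a_2>1-\frac bk$.*

*If the posterior is proper and $a_2<1-\min(b,1)/k$, then $\delta^\pi$ is inadmissible.*

PROOF. For the first assertion it is enough, by Lemmas 2.1 and 3.1, to show that $M(s)\le Cs$ for $s\ge1$. Under (i), $\nu$ has finite mass and the proof of Theorem 3.5 applies unchanged.

Under (ii) or (iii) we have $1-a_2<\frac12\le\frac{m-1}2$ and $1-b<\frac k2$. Replace $d_j+\lambda$ by $\lambda$ in (6). The integrals over $V$ and $\lambda$ separate, and (13) and Lemma 2.2 give

$$M(s)\le C\psi_{1-a_2}(s)^k\int_0^\infty(1+\lambda/s)^{-k/2}\pi(\lambda)\,d\lambda\le C\,\psi_{1-a_2}(s)^k\,\psi_{1-b}(s).$$

If $b<1$, the two factors are $O(s^b)$ and $s^{1-b}$. If $b=1$, they are $O(s^{1-\epsilon})$, for some $\epsilon>0$, and $1+\log s$. Either way $M(s)\le Cs$.

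In the last assertion $\kappa>1$, so Lemmas 3.3 and 3.2 apply. □

3.3.4. *Consequences for the default priors.* The prior recommended in [3] for the hyper-mean is $\pi(\beta)\propto(1+\|\beta\|^2)^{-(k-1)/2}$, which is Case 3 with $b=\frac12$. The two hierarchical reference priors proposed there for $V$ have $(a_1,a_2)=(0,1)$ and $a_1=a_2=1-\frac1{2k}$. By Theorem 3.6, both give admissible estimators for $m\ge2$, and the second lies exactly on the boundary of admissibility. That prior needs the case of equality in (ii), which [3] did not reach. It was later studied by Berger, Sun and Song [4]; we have not examined their proofs, and claim no priority for its admissibility.

For the constant prior on $\beta$, it was conjectured in [3] that $\delta^\pi$ is inadmissible for $k\ge3$ whatever the value of $a_2$. This also follows, because the proof of Lemma 3.2 uses only (12). Let $P$ be the orthogonal projection that replaces each block $x_i$ by the average $\bar x$. By (4), $m_\pi$ is constant along the $k$-dimensional range of $P$. Hence $F=m_\pi Px/(1+\|Px\|^2)$ has

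$$\frac{k-2}{1+\|Px\|^2}\le\frac{\operatorname{div}F}{m_\pi}\le k,\qquad \frac{\|F\|^2}{m_\pi^2}\le\frac1{1+\|Px\|^2},$$

and so satisfies (12) when $k\ge3$. The improvement is just Stein shrinkage of $\bar x$. The remaining point of Case 1, $k=2$ and $a_2=1$, is left open in [3] and is not decided here.
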